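# Online Submodular Set Packing

Claude

*Autonomous unpublished manuscript*

## Abstract

In online submodular maximization, a learner repeatedly selects a feasible set and collects an adversarially chosen monotone submodular reward. Under one matroid constraint, efficient learners match the best offline approximation factor. We study *packing* constraints: matchings, $k$-set packing and, more generally, independent sets in $(k+1)$-claw-free graphs. Known hardness results exclude efficient learners with a factor asymptotically larger than $4/k$. We show that this threshold is attained. For every $\epsilon>0$ and every sufficiently large fixed $k$, we give a polynomial-time algorithm whose $\frac{4-\epsilon}{k}$-regret does not grow with the horizon. It combines a general gradient scheme with a rounding process that never consults the rewards. Then, we show how to turn local search guarantees into online ones. This yields the factor $\frac12-\epsilon$ for matchings and $\frac{2}{k+2.58}$ for every $k\ge3$, with regret polylogarithmic in the horizon. Both algorithms play only feasible sets and observe only the reward they collect.

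## 1 Introduction

Online submodular maximization was introduced by Streeter and Golovin (2008) to model repeated selection with diminishing returns. At each iteration, a learner picks a set of items before seeing the current reward function. The offline problem is NP-hard, so the learner competes with a fraction $\alpha$ of the best fixed set in hindsight. The central question is how large $\alpha$ can be for a polynomial-time learner.

For one matroid constraint the answer is $1-1/e$, even under bandit feedback (Wan and Zhang, 2026). Much less is known when each item occupies several resources. For linear rewards, any offline approximation algorithm can be made online (Kakade et al., 2009), but that reduction works in the space of reward functions, which has exponential dimension in the submodular case. Rounding the standard packing LP cannot beat its integrality gap, which is about $k$ when items occupy $k$ resources (Chan and Lau, 2012). Offline algorithms do better by local search, but they choose each exchange by evaluating the objective, and the learner must act before seeing it.

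In this work, we overcome these obstacles for conflict graphs with no $(k+1)$-claw. As an example, consider a platform that each day forms disjoint teams of at most $k$ workers. Its reward is the number of that day's requests that some team can serve. The requests may change arbitrarily, and the platform sees only the resulting total.

### 1.1 Original Contributions

We seek algorithms with polynomial per-iteration running time under *bandit* feedback. For $n$ items, horizon $T$, and fixed $k$ and $\epsilon$, we obtain the following.

| Case | Factor $\alpha$ | $\alpha$-regret | Offline comparison |
|---|---|---|---|
| $k\ge k_0(\epsilon)$ | $(4-\epsilon)/k$ | $\mathsf{poly}(n)$ | $(4+\epsilon)/k$ is hard |
| $k\ge3$ | $2/(k+2.58)$ | $\mathsf{poly}(n,\log T)$ | $2/(k+3)-\epsilon$ (Ward, 2012) |
| $k=2$, including matchings | $1/2-\epsilon$ | $\mathsf{poly}(n,\log T)$ | $1/2-\epsilon$ (Feldman et al., 2011) |

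In Section 4, we derive the $(4+\epsilon)/k$ barrier from known offline hardness.

In Section 5, we give a gradient scheme that works with any *sequential rounding*. This is a random process that grows a feasible set and offers each item a chance to enter it. The total chance offered to an item must be large in expectation and bounded on every run. No independence or negative correlation is needed.

In Section 6, we construct such a rounding and obtain our main result, Theorem 6. Together with Section 4, it shows that the optimal online factor for $(k+1)$-claw-free graphs is $(4\pm o(1))/k$.

Our threshold $k_0(\epsilon)$ is doubly exponential in $\mathsf{poly}(1/\epsilon)$. Therefore, in Section 7, we give a second algorithm that applies to every $k$. It converts a ratio $\rho$ for bounded-size local search with linear weights into the online factor $1/(\rho+1)-\epsilon$ for submodular rewards. Its polynomials have large degree, and we do not claim that its factors are optimal.

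Complete proofs appear in Appendices A–D.

### 1.2 Related Works

Niazadeh et al. (2023) make robust greedy algorithms online, and Wan and Zhang (2026) treat a general matroid under bandit feedback. The closest framework is that of Quinn and Aggarwal (2026), who learn from *feasible linearizations* of the reward. Our Lemma 3 provides a new linearization of this kind. The way Theorem 4 charges the variance of exploration to the collected reward follows their work. Benadè et al. (2026) use local search for stochastic bandits. We know of no earlier adversarial learner for general submodular rewards that attains any of the factors above.

Offline, Lee et al. (2010) and Feldman et al. (2011) obtain $1/k-\epsilon$ for $k$ matroids and for $k$-exchange systems, respectively. Ward (2012) adapts Berman's (2000) squared-weight local search to submodular objectives, and we use his idea of weighting items by ordered marginal values. Singer and Thiery (2026) reach the ratio $k/2+o(k)$ for $k$ matroids. Intersections of general matroids are outside our model.

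For *linear* objectives on claw-free graphs, an offline ratio with leading term $k/4$ was recently obtained in arXiv:2612.07662. We do not use that algorithm, and we claim no novelty for the offline linear consequence of our rounding. Rescaling the weights of surviving vertices, as our rounding does, goes back to Johansson (1996); see also Martinsson and Steiner (2025).

Section 7 uses $\Phi$-regret minimization (Gordon et al., 2008), with fixed points replaced by averages along a trajectory, as in Zhang et al. (2024) and Cai et al. (2024).

## 2 Preliminaries

There is a known *conflict graph* on a set $V$ of $n$ items. The feasible sets are its independent sets, and $\mathcal I$ denotes their family. We write $N[v]$ for the closed neighborhood of $v$, and $N[A]:=\bigcup_{v\in A}N[v]$. For a vector $x$, we let $x(A):=\sum_{v\in A}x_v$.

**Claw-Free Graphs.** We assume that the graph is *$(k+1)$-claw-free* for a fixed $k\ge2$. This means that every independent subset of every $N[v]$ has at most $k$ elements. In $k$-set packing, items are sets of at most $k$ resources and two items conflict when they intersect, so the assumption holds. Matchings are the case $k=2$.

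**Rewards.** A *reward function* is a monotone submodular $f:2^V\to\mathbb R_+$ with $f(\varnothing)=0$ and $f(S)\le1$ for $S\in\mathcal I$. The marginal value $f(a\mid X):=f(X\cup\{a\})-f(X)$ is nonnegative and nonincreasing in $X$. We fix an order on $V$ and let $I_{<a}$ be the set of elements of $I$ that precede $a$. Then

$$\sum_{a\in I}f(a\mid X\cup I_{<a})=f(X\cup I)-f(X)\ \ge\ f(I)-f(X).\tag{1}$$

## 3 Online Submodular Packing

An adversary fixes reward functions $f_1,\dots,f_T$ in advance. At iteration $t$, the learner plays $S^t\in\mathcal I$ and observes only $f_t(S^t)$. Its *$\alpha$-regret* is

$$R^T_\alpha:=\alpha\max_{I\in\mathcal I}\sum_{t=1}^Tf_t(I)-\mathbb E\sum_{t=1}^Tf_t(S^t).$$

A *polynomial-time no-$\alpha$-regret algorithm* takes $\mathsf{poly}(n,T)$ time per iteration and has $R^T_\alpha\le\mathsf{poly}(n)\,T^{1-c}$ for some $c>0$. The polynomials may depend on $k$ and $\epsilon$. As usual, we count arithmetic operations and random draws, and we treat Euclidean projection onto an explicit polytope as a polynomial-time operation.

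## 4 Hardness of Exceeding $4/k$

We first identify the factor to aim for. Lee and Manurangsi (2024) proved the following result under the Unique Games Conjecture, and the work of Minzer and Zheng (2024) removes that assumption.

**Theorem 1.** *For every $\delta>0$ and all sufficiently large $k$, approximating the maximum independent set of a $k$-claw-free graph within ratio $(\frac14-\delta)k$ is NP-hard under randomized reductions.*

Repeating a single reward function carries this over to the online problem.

**Corollary 2.** *For every $\epsilon>0$ and all sufficiently large $k$, there is no polynomial-time no-$\frac{4+\epsilon}{k}$-regret algorithm for $(k+1)$-claw-free graphs, unless $\mathsf{NP}\subseteq\mathsf{BPP}$. This holds even with full information.*

## 5 A Gradient Scheme with Sequential Roundings

Our first learner maintains a point in a space of polynomial dimension and rounds it at each iteration. This section identifies what it needs from the rounding.

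### 5.1 A General Approach

Let $\mathcal Z\subseteq[0,1]^d$ be a polytope containing a designated point $z^I$ for each $I\in\mathcal I$. On input $z\in\mathcal Z$, a *sequential rounding* with $M$ steps builds feasible sets $\varnothing=S_0\subseteq\dots\subseteq S_M$. Step $i$ works as follows.

1. From $z$ and the history of the run, it determines distributions $P_{i,1},\dots,P_{i,d}$ over sets $A$ with $S_{i-1}\cup A\in\mathcal I$.
2. It draws $j\in\{1,\dots,d\}$ uniformly and $A\sim P_{i,j}$.
3. It sets $S_i=S_{i-1}\cup A$ with probability $z_j$, and $S_i=S_{i-1}$ otherwise.

For $I\in\mathcal I$ and $a\in I$, the *exposure* of $a$ is the random variable

$$e_a:=\frac1d\sum_{i=1}^M\sum_{j=1}^d z^I_j\,P_{i,j}(a\in A).$$

The run is driven by $z$, while the exposure measures how often $z^I$ would have inserted $a$ along that run.

**Definition 1.** A sequential rounding is a *$(\mu,\beta)$-rounding*, with $\mu>0$, if for all $z\in\mathcal Z$ and $I\in\mathcal I$:

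- $P_{i,j}$ is supported on subsets of $I$ whenever $z_j^I>0$;
- every $a\in I$ has $\mathbb E[e_a]\ge\mu$, and $e_a\le\beta$ on every run.

Given $z$ and a reward function $f$, define $\ell\in\mathbb R^d$ by

$$\ell_j:=\frac1d\sum_{i=1}^M\mathbb E\Big[\mathbb E_{A\sim P_{i,j}}\big[f(S_{i-1}\cup A)-f(S_{i-1})\big]\Big].$$

An item may be exposed precisely on the runs in which it is useless. The next lemma shows that the bound $\beta$ limits this effect.

**Lemma 3.** *For a $(\mu,\beta)$-rounding and $\epsilon\in(0,1)$, let $m:=\lceil(\beta/\mu)\ln(1/\epsilon)\rceil$. Then $\langle\ell,z\rangle=\mathbb Ef(S_M)$ and, for every $I\in\mathcal I$,*

$$\langle\ell,z^I\rangle\ge\mu\big((1-\epsilon)f(I)-m\,\mathbb Ef(S_M)\big).$$

### 5.2 Gradient Ascent with Bandit Feedback

The vector $\ell$ involves only feasible sets, so one play suffices to estimate it.

> **Algorithm 1.** Choose any $z^1\in\mathcal Z$ and let $\eta:=\epsilon^3/(2M^2)$. At iteration $t$:
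>
> 1. Run the rounding on $z^t$.
> 2. With probability $1-\epsilon$, play $S_M$ and set $\hat\ell^t=0$.
> 3. Otherwise, draw a step $i$, a coordinate $j$ and a sign $\chi\in\{\pm1\}$ uniformly, and draw $A\sim P_{i,j}$. Play $S_{i-1}\cup A$ if $\chi=1$, and $S_{i-1}$ if $\chi=-1$. Set $\hat\ell^t_j=(2M/\epsilon)\chi f_t(S^t)$ and all other coordinates to zero.
> 4. Let $z^{t+1}$ be the projection of $z^t+\eta\hat\ell^t$ onto $\mathcal Z$.

**Theorem 4.** *Given a $(\mu,\beta)$-rounding, Algorithm 1 has $R^T_\alpha\le dM^2/\epsilon^3$ for*

$$\alpha=\frac{(1-\epsilon)^2\mu}{1+\epsilon+\mu+\beta\ln(1/\epsilon)}.$$

The bound $\beta$ may be much larger than $\mu$. It only needs to be small in absolute terms.

## 6 Constructing a Poly-Time Sequential Rounding

We now build a rounding with $\mu\approx4/k$ and $\beta=O_\epsilon(1/k)$.

### 6.1 The Neighborhood Polytope

The polytope $\mathcal Z$ has a coordinate $y_a$ for each $a\in V$. It also has a coordinate $z_{c,B}$ for each *center* $c\in V$ and each independent $B\subseteq N[c]$. All coordinates lie in $[0,1]$ and satisfy

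$$\sum_Bz_{c,B}=1,\qquad\sum_{B\ni a}z_{c,B}=y_a\qquad(c\in V,\ a\in N[c]).$$

Thus $d=n^{O(k)}$, and $y(N[c])\le k$ for every $c$. The point $z^I$ has $y=\mathbf 1_I$, and $z^I_{c,B}=1$ exactly when $B=I\cap N[c]$.

### 6.2 The Rounding Process

Fix $\epsilon\in(0,1/20]$ and set

$$H:=\lceil4\ln(1/\epsilon)\rceil,\quad C:=\lceil\exp(4He^H/\epsilon^2)\rceil,\quad J:=\lceil9C/\epsilon^2\rceil,\quad h:=\frac1{\lceil dC/\epsilon^2\rceil},\quad M:=\frac Hh.$$

The process keeps a multiplier $\xi_v\in\{0\}\cup[1,C]$ for each vertex, initially $1$. From the current multipliers, define

$$x_v:=\xi_vy_v/k,\qquad D_v:=\epsilon+x(N[v]).$$

The distributions of the current step are the following.

- **Coordinate $y_a$.** Return $\{a\}$ with probability $dh\epsilon\,\xi_a/(kD_a^2)$, and $\varnothing$ otherwise.
- **Coordinate $z_{c,B}$.** Draw $L$ uniformly from $\{2,4,\dots,2^J\}$. With probability $1-dhx_c/L$, return $\varnothing$. Otherwise, return a set containing each $a\in B$ independently with probability $L\xi_a/(kD_a^2)$.

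Let $A$ be the set actually added in the step, possibly empty. Let $\pi_v:=\Pr(v\in N[A])$, conditionally on the history. The multipliers are updated by

$$\xi'_v:=\mathbf 1\{v\notin N[A]\}\cdot\min\Big\{C,\frac{\xi_v}{1-\pi_v}\Big\}.$$

**Theorem 5.** *If $k\ge2^JC/\epsilon^2$, this process is a $\big(\frac{4(1-10\epsilon)}k,\frac{HC}{\epsilon k}\big)$-rounding, and it runs in time $n^{O(k)}$.*

*Proof Overview.* Let each step take time $h$. A vertex $v$ is exposed at rate $\xi_v/(kD_v)$, so we must control the growth of $D_v$. The product $\xi_vD_v$ grows in expectation only when $v$ and a neighbor can be blocked together.

Suppose that a fraction $\tau$ of the mass around a vertex $a\in N[v]$ lies in $N[v]$. Inserting $a$ blocks this fraction together with $v$. However, with probability $\tau$ the insertion comes from a center in $N[v]$. Such insertions arrive in rare, large batches, so their effect is negligible. What remains is $\tau(1-\tau)\le1/4$. The random scale $L$ controls the case in which two different inserted vertices do the blocking. Hence the total exposure is about $\frac1k\int_0^\infty e^{-s/4}\,ds=4/k$. ∎

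### 6.3 From the Rounding to an Optimal Learner

**Theorem 6.** *For every $\epsilon>0$ there is $k_0(\epsilon)$ such that, for all $k\ge k_0(\epsilon)$, there is a bandit algorithm for $(k+1)$-claw-free graphs with per-iteration running time $n^{O(k)}$ and*

$$R^T_{(4-\epsilon)/k}\le n^{O(k)}\qquad\text{for every }T.$$

*Proof.* Apply Theorems 4 and 5 with a parameter $\epsilon'$. For fixed $\epsilon'$, both $\mu$ and $\beta$ tend to zero as $k$ grows. Therefore $k\alpha$ tends to $4(1-10\epsilon')(1-\epsilon')^2/(1+\epsilon')$, which exceeds $4-\epsilon$ for small $\epsilon'$. Finally, $d$ and $M$ are $n^{O(k)}$. ∎

## 7 A Poly-Time No-$\alpha$-Regret Algorithm for Every $k$

For small $k$, we start from local search guarantees for linear weights.

**Definition 2.** Let $p\ge1$ and $r\ge2$ be integers, and let $q:=r/(r-1)$. A number $\rho$ is a *$(k,p,r)$-locality bound* if the following holds. Take any bipartite graph of maximum degree at most $k$, with weights $b\ge0$ on one side $X$ and $\theta>0$ on the other side $Y$. If

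$$\sum_{a\in A}b_a^q\le\sum_{s\in Y\cap N[A]}\theta_s^q\qquad\text{for all }A\subseteq X\text{ with }|A|\le p,$$

then $b(X)\le\rho\,\theta(Y)$.

The learner does not know the marginal values that offline local search uses as weights. It therefore attaches a label to each selected item, which serves as a forecast of that value. The construction uses a small constant $\gamma$ and a large constant $w$, both chosen in Appendix D.

**States.** Let $\Lambda:=\{(1+\gamma)^{-i}:0\le i\le\lceil\log_{1+\gamma}T\rceil\}$. Its least element satisfies $\frac1{2T}\le\lambda_{\min}\le\frac1T$. A *state* is a vector $\lambda\in(\Lambda\cup\{0\})^V$ with independent support. Its *potential* is $\Psi_f(\lambda):=\hat f(\lambda)-P(\lambda)$, where

$$\hat f(\lambda):=\int_0^1f(\{v:\lambda_v>\sigma\})\,d\sigma,\qquad P(\lambda):=\frac1r\sum_v\lambda_v^r.$$

**Rules.** A *rule* is a triple $j=(W,\pi,\pi')$. Here $W\subseteq V$ has $1\le|W|\le w$, and $\pi\ne\pi'$ are states supported in $N[W]$ with $\operatorname{supp}\pi'\subseteq W\cup\operatorname{supp}\pi$. If $\lambda$ agrees with $\pi$ on $N[W]$, the map $\phi_j$ overwrites those labels with $\pi'$. Otherwise, it leaves $\lambda$ unchanged.

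The result is a state, since every new vertex has all its neighbors in $N[W]$. The *scale* $c_j$ is the largest old or new label at a vertex where $\pi$ and $\pi'$ differ. Each of these two states has at most $kw$ nonzero labels, so the number of rules is $Q=\mathsf{poly}(n,\log T)$.

> **Algorithm 2.** Let $\eta:=Q^{-4}$. At iteration $t$:
>
> 1. Form the distribution $\omega^t_j\propto\prod_{t'<t}(1+\eta\hat g^{t'}_j)$ over rules.
> 2. Draw $i$ uniformly from $\{0,\dots,2T^2-1\}$. Starting from the zero state, repeat $i$ times: draw $j\sim\omega^t$ and apply $\phi_j$ with probability $\lambda_{\min}/c_j$. Call the result $\lambda^t$.
> 3. With probability $1-\gamma$, play $\operatorname{supp}\lambda^t$.
> 4. Otherwise, *probe* a uniform rule $j$. Draw $\sigma\in[0,c_j]$ and $\chi\in\{\pm1\}$ uniformly. Play the vertices with label above $\sigma$ in $\phi_j(\lambda^t)$ if $\chi=1$, and in $\lambda^t$ if $\chi=-1$.
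> 5. For every rule $j$, set
> $$\hat g^t_j:=\frac{2Q}\gamma\,\chi f_t(S^t)\,\mathbf 1\{j\text{ is probed}\}-\frac{P(\phi_j(\lambda^t))-P(\lambda^t)}{c_j}.$$

We assume that $n$ exceeds a suitable constant, adding worthless isolated vertices if necessary.

**Theorem 7.** *Let $\rho$ be a $(k,p,r)$-locality bound and $\epsilon>0$. For suitable constants $\gamma$ and $w$, Algorithm 2 takes $\mathsf{poly}(n,T)$ time per iteration and has $R^T_\alpha\le\mathsf{poly}(n,\log T)$ for $\alpha=\frac1{\rho+1}-\epsilon$.*

*Proof Overview.* On average, no rule that moves toward the comparator increases the potential appreciably. Rules that change one label force the labels to forecast marginal values. Rules that exchange items then give the inequalities of Definition 2 for conditional expectations. Different exchanges condition on different parts of the state, but a martingale argument finds a radius at which these expectations nearly agree. ∎

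**Corollary 8.** *There are polynomial-time bandit algorithms with $\alpha$-regret $\mathsf{poly}(n,\log T)$ for $\alpha=\frac12-\epsilon$ when $k=2$, and for $\alpha=\frac2{k+2.58}$ when $k\ge3$.*

## A Proofs Omitted from Section 4

*Proof of Corollary 2.* Run the learner with $f_t(S)=|S|/n$ for all $t$. Let $\mathrm{OPT}\ge1$ be the independence number. Choose $T=\mathsf{poly}(n)$ so that $nR^T_\alpha/T\le\epsilon/(3k)$.

A uniformly chosen play has expected size at least $(4+2\epsilon/3)\mathrm{OPT}/k$, and its size never exceeds $\mathrm{OPT}$. Hence it has size at least $(4+\epsilon/3)\mathrm{OPT}/k$ with probability at least $\epsilon/(3k)$. Repetition gives a randomized algorithm with ratio $k/(4+\epsilon/3)$. For small $\delta$ this is below $(\frac14-\delta)(k+1)$, so Theorem 1 applies. ∎

## B Proofs Omitted from Section 5

*Proof of Lemma 3.* The identity $\langle\ell,z\rangle=\mathbb Ef(S_M)$ follows by summing the expected increments $f(S_i)-f(S_{i-1})$.

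For $a\in I$, let $u_a(X):=f(a\mid X\cup I_{<a})$. For $A\subseteq I$, submodularity gives

$$f(S_{i-1}\cup A)-f(S_{i-1})\ge\sum_{a\in A}u_a(S_{i-1}).$$

Average over $A\sim P_{i,j}$ and then use $u_a(S_{i-1})\ge u_a(S_M)$. This gives

$$\langle\ell,z^I\rangle\ge\sum_{a\in I}\mathbb E[e_a\,u_a(S_M)].\tag{2}$$

Let $U$ be the union of the outputs of $m$ independent runs on $z$. Fix $a$, and mark each run with probability equal to its value of $e_a/\beta$. A run is marked with probability $s:=\mathbb E[e_a]/\beta\ge\mu/\beta$. Bound $u_a(U)$ by the value of $u_a$ on the first marked run, or by $u_a(\varnothing)$ if no run is marked:

$$\mathbb Eu_a(U)\le\sum_{l=1}^m(1-s)^{l-1}\frac{\mathbb E[e_au_a(S_M)]}\beta+(1-s)^mu_a(\varnothing)\le\frac{\mathbb E[e_au_a(S_M)]}\mu+\epsilon\,u_a(\varnothing).$$

Sum over $a\in I$. By (1) and (2),

$$f(I)-\mathbb Ef(U)\le\langle\ell,z^I\rangle/\mu+\epsilon f(I).$$

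Subadditivity gives $\mathbb Ef(U)\le m\,\mathbb Ef(S_M)$, which completes the proof. ∎

*Proof of Theorem 4.* Fix $I\in\mathcal I$. Projection does not increase the distance to $z^I$, and $\|z^1-z^I\|^2\le d$. Telescoping the squared distances gives

$$\sum_t\langle\hat\ell^t,z^I-z^t\rangle\le\frac d{2\eta}+\frac\eta2\sum_t\|\hat\ell^t\|^2\le\frac{dM^2}{\epsilon^3}+\epsilon\sum_tf_t(S^t),$$

where we used $f_t(S^t)^2\le f_t(S^t)$.

Given the past, $\hat\ell^t$ is an unbiased estimate of the vector $\ell$ defined by $(z^t,f_t)$. Let $F$ be the expected total value of the rounding outputs, and let $G$ be the learner's expected total reward. Then $G\ge(1-\epsilon)F$. Taking expectations and applying Lemma 3,

$$\mu(1-\epsilon)\sum_tf_t(I)\le(1+\mu m)F+\epsilon G+\frac{dM^2}{\epsilon^3}\le\frac{1+\epsilon+\mu m}{1-\epsilon}\,G+\frac{dM^2}{\epsilon^3}.$$

Divide by the coefficient of $G$, which exceeds $1$, and use $\mu m\le\mu+\beta\ln(1/\epsilon)$. ∎

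## C Proofs Omitted from Section 6

We always have $D_v\ge\epsilon$ and $x(N[v])\le C$. Together with $dh\le\epsilon^2/C$ and $k\ge2^JC/\epsilon^2$, this shows that all probabilities in Section 6.2 lie in $[0,1]$. Every returned set is independent and avoids the vertices with $\xi_v=0$. These are exactly the vertices in the closed neighborhood of the current set, so feasibility is preserved. Each $\pi_v$ is a sum of at most $dJ$ explicit terms, which gives the running time.

Condition on the history before a step, and let $A$ be the set added in that step. For $c\in N[a]$, the constraints of $\mathcal Z$ give

$$\Pr(a\in A\text{ via }y_a)=\frac{h\epsilon x_a}{D_a^2},\qquad\Pr(a\in A\text{ via center }c)=\frac{hx_cx_a}{D_a^2}.\tag{3}$$

Thus $\Pr(a\in A)=hx_a/D_a$, and

$$\pi_v\le h\,x(N[v])/\epsilon\le\epsilon.\tag{4}$$

Let $\pi_{vb}:=\Pr(v\in N[A]\text{ and }b\in N[A])$, allowing $b=v$.

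**Lemma 9.** *For every $v$, we have $\sum_{b\in N[v]}x_b\pi_{vb}\le h(\frac14+\epsilon)\,x(N[v])$.*

*Proof.* If $v,b\in N[A]$, at least one of the following three events occurs.

*(i) $A$ is nonempty and comes from a center in $N[v]$.* Since $\mathbb E[1/L]\le1/J$, this has probability at most $hC/J$.

*(ii) $A$ contains distinct vertices $a\in N[v]$ and $a'\in N[b]$.* For a coordinate $(c,B)$, let

$$\sigma_v(B):=\sum_{a\in B\cap N[v]}\frac{\xi_a}{kD_a^2}.$$

Given that $B$ is subsampled at scale $L$, the event has probability at most

$$\min\{1,L^2\sigma_v\sigma_b\}\le\min\{1,(L\sigma_v)^2\}+\min\{1,(L\sigma_b)^2\}.$$

For every $\sigma\ge0$, we have $\sum_L\frac1L\min\{1,(L\sigma)^2\}\le4\sigma$. Indeed, the terms with $L\sigma\le1$ and those with $L\sigma>1$ form two geometric series, each summing to at most $2\sigma$. Moreover,

$$\sum_{c,B}x_cz_{c,B}\,\sigma_v(B)=\sum_{a\in N[v]}\frac{x_a\,x(N[a])}{D_a^2}\le\frac C\epsilon,$$

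and the same holds for $b$. Hence event (ii) has probability at most

$$\frac{4h}J\sum_{c,B}x_cz_{c,B}\big(\sigma_v(B)+\sigma_b(B)\big)\le\frac{8hC}{\epsilon J}.$$

*(iii) $A$ contains some $a\in N[v]\cap N[b]$ and does not come from a center in $N[v]$.* Let $m_a:=x(N[a]\cap N[v])$. By (3), this event has probability at most

$$h\sum_{a\in N[v]\cap N[b]}\frac{x_a(D_a-m_a)}{D_a^2}.$$

Multiplying by $x_b$ and summing over $b\in N[v]$ gives

$$h\sum_{a\in N[v]}x_a\frac{m_a(D_a-m_a)}{D_a^2}\le\frac h4\,x(N[v]).$$

For each $b$, events (i) and (ii) together have probability at most $9hC/(\epsilon J)\le\epsilon h$. The lemma follows. ∎

Let $\nu:=(\frac14+\epsilon)/(1-\epsilon)^2$, which lies in $[\frac14,1]$.

**Lemma 10.** *After $i\le M$ steps, every $v$ satisfies $\mathbb E[\xi_vD_v]\le(1+\epsilon)e^{\nu hi}$ and $\mathbb E[\xi_v]\ge1-\epsilon$.*

*Proof.* Given the history before a step, $\mathbb E[\xi_v']\le\xi_v$. By (4),

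$$\mathbb E[\xi_v'\xi_b']\le\xi_v\xi_b\,\frac{1-\pi_v-\pi_b+\pi_{vb}}{(1-\pi_v)(1-\pi_b)}\le\xi_v\xi_b\Big(1+\frac{\pi_{vb}}{(1-\epsilon)^2}\Big).$$

Since $\xi_vD_v=\epsilon\xi_v+\sum_{b\in N[v]}\xi_v\xi_by_b/k$, Lemma 9 gives $\mathbb E[\xi'_vD'_v]\le(1+\nu h)\xi_vD_v$. Initially $\xi_vD_v\le1+\epsilon$, which proves the first claim.

For the second claim, let $\psi(s):=s\ln(C/s)$, with $\psi(0):=0$. Given the history before a step,

$$\mathbb E\psi(\xi'_v)\ge\psi(\xi_v)+\xi_v\ln(1-\pi_v).$$

This is an equality when $\xi_v/(1-\pi_v)\le C$. Otherwise, the left side is zero and the right side is negative. By (4), $-\ln(1-\pi_v)\le2\pi_v\le2hD_v/\epsilon$. Summing over the steps and using the first claim,

$$\mathbb E\psi(\xi_v)\ge\ln C-\frac2\epsilon(1+\epsilon)He^H\ge(1-\epsilon)\ln C.$$

Finally, $\psi(s)\le s\ln C$ for $s\in\{0\}\cup[1,C]$. ∎

*Proof of Theorem 5.* A coordinate that is positive in $z^I$ returns only subsets of $I$. For $a\in I$, one step contributes

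$$\frac{h\epsilon\,\xi_a}{kD_a^2}+\sum_{c\in N[a]}\frac{hx_c\xi_a}{kD_a^2}=\frac hk\cdot\frac{\xi_a}{D_a}$$

to the exposure. Therefore $e_a\le HC/(\epsilon k)$ on every run.

By Cauchy–Schwarz, $\mathbb E[\xi_a/D_a]\ge(\mathbb E\xi_a)^2/\mathbb E[\xi_aD_a]$. Lemma 10 and $e^{-\nu H}\le\epsilon$ now give

$$\mathbb E[e_a]\ge\frac{(1-\epsilon)^2}{(1+\epsilon)k}\sum_{i=0}^{M-1}he^{-\nu hi}\ge\frac{(1-\epsilon)^3}{(1+\epsilon)\nu k}=\frac{4(1-\epsilon)^5}{(1+\epsilon)(1+4\epsilon)k}\ge\frac{4(1-10\epsilon)}k.\qquad∎$$

## D Proofs Omitted from Section 7

**Constants.** Let $\kappa_0:=(1+\gamma)^{r-1}$ and $\kappa:=\kappa_0/(1-2\gamma)$. Take $\gamma\le1/10$ small enough that $\kappa\le2$. Let $\Gamma=\Gamma(k,p)$ bound the number of connected sets of size at most $p$ containing a given vertex, in any graph of maximum degree at most $k^2$. Set

$$L:=\lceil(2k\Gamma/\gamma)^2\rceil,\qquad w:=p(k^2+1)^{pL}.$$

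In this appendix, $O(\cdot)$ hides constants that depend only on $k,p,r,\rho,\gamma$. Note that $Q\ge n$, and that there are at most $Q$ pairs $(W,\pi)$.

**Probability Space.** Fix $I\in\mathcal I$. Run the algorithm and draw $t$ uniformly from $\{1,\dots,T\}$. Write $f:=f_t$, $\lambda:=\lambda^t$, $S:=\operatorname{supp}\lambda$, and $\theta_v:=\lambda_v^{r-1}$. For every set $B$, we have $\|\lambda_B\|_r^{r-1}=\|\theta_B\|_q$. Define

$$Z:=\mathbb E[f(I)+f(S)+\theta(S)],\qquad\Delta:=\frac Z{Q^3}+\frac{Q^5}T.$$

Call a rule $j=(W,\pi,\pi')$ *admissible* if

$$\operatorname{supp}\pi'\subseteq I\cup\operatorname{supp}\pi\qquad\text{and}\qquad c_j\le\max\{(1+\gamma)\|\pi\|_r,\ p\lambda_{\min}/\gamma\}.$$

**Lemma 11.** *Every admissible rule satisfies $\mathbb E[\Psi_f(\phi_j(\lambda))-\Psi_f(\lambda)]\le O(c_j\Delta)$.*

*Proof.* The level sets of $\lambda^t$ and $\phi_j(\lambda^t)$ coincide for $\sigma\ge c_j$. Hence, given the past and $\lambda^t$, the mean of $\hat g^t_j$ is

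$$\big(\Psi_{f_t}(\phi_j(\lambda^t))-\Psi_{f_t}(\lambda^t)\big)/c_j.$$

The second term of $\hat g^t_j$ has absolute value at most $2kw\,c_j^{r-1}\le 2kw$. Thus $\eta|\hat g_j^t|\le\frac12$ for large $n$. The second-order bound for multiplicative weights (Cesa-Bianchi et al., 2007), which follows from $s-s^2\le\ln(1+s)\le s$ for $|s|\le\frac12$, gives

$$\sum_t\hat g^t_j\le\sum_t\langle\omega^t,\hat g^t\rangle+\eta\sum_t(\hat g^t_j)^2+\frac{\ln Q}\eta.\tag{5}$$

Condition on the past, and extend the walk of iteration $t$ to $2T^2$ steps. Its expected total increase in $\Psi_{f_t}$ equals $2T^2\lambda_{\min}\,\mathbb E\langle\omega^t,\hat g^t\rangle$. The potential starts at $0$ and never exceeds $1$. Therefore $\mathbb E\langle\omega^t,\hat g^t\rangle\le1/T$.

A probe of an admissible rule plays a subset of $S\cup I$, so its squared reward is at most $f(S)+f(I)$. The second term of $\hat g_j^t$ vanishes unless $\lambda$ agrees with $\pi$ on $N[W]$. In that case, admissibility gives $c_j^{r-1}=O(\theta(S)+1/T)$. Averaging over $t$, we get $\mathbb E(\hat g^t_j)^2=O(QZ+1/T)$. Take expectations in (5) and divide by $T$. ∎

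For $s\in S$ and $a\in I$, define the following marginal values, all in $[0,1]$:

$$m_s^+:=f(s\mid\{v:\lambda_v>\lambda_s\}),\quad m_s^-:=f(s\mid\{v\ne s:\lambda_v\ge\lambda_s\}),\quad u_a:=f(a\mid S\cup I_{<a}).$$

**Lemma 12.** $\mathbb E\theta(S)\le\kappa_0\,\mathbb Ef(S)+O(Q\Delta)$.

*Proof.* Fix $s\in V$ and a label $l>\lambda_{\min}$. Consider the admissible rule with $W=\{s\}$ that lowers the label of $s$ from $l$ to $l':=l/(1+\gamma)$. It decreases $\hat f$ by $(l-l')m_s^-$, and it decreases $P$ by at least $(l-l')\theta_s/\kappa_0$. Lemma 11 gives

$$\mathbb E\big[\mathbf 1\{\lambda_s=l\}(\theta_s/\kappa_0-m_s^-)\big]\le O(\Delta).$$

Sum over these rules, of which there are at most $Q$. Ordering $S$ by decreasing label shows that $\sum_sm_s^-\le f(S)$. The vertices with label $\lambda_{\min}$ contribute at most $n/T\le\Delta$ to $\theta(S)$. ∎

A *cell* is an event $\mathcal C=\{\lambda\text{ agrees with }\pi\text{ on }N[W]\}$ of positive probability, where $W\subseteq I$ and $1\le|W|\le w$.

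**Lemma 13.** *Let $\mathcal C$ be a cell and let $A\subseteq W$ have $|A|\le p$. Put $v_a:=\mathbb E[u_a\mid\mathcal C]$ for $a\in A$. Let $B:=S\cap N[A]$, which is constant on $\mathcal C$ together with its labels. Then*

$$\|v\|_q\le\kappa\|\theta_B\|_q+O(\Delta/\Pr\mathcal C).$$

*Proof.* Write $\delta:=\Delta/\Pr\mathcal C$. For $s\in B$ with $\lambda_s<1$, consider the admissible rule that multiplies $\lambda_s$ by $1+\gamma$ on $\mathcal C$. It increases $\hat f$ by $\gamma\lambda_sm_s^+$, and it increases $P$ by at most $\gamma\lambda_s\kappa_0\theta_s$. Hence

$$\mathbb E[m_s^+\mid\mathcal C]\le\kappa_0\theta_s+O(\delta).\tag{6}$$

This also holds when $\lambda_s=1$, because $m_s^+\le1$.

Let $\beta:=\max\{\|\lambda_B\|_r,\ p\lambda_{\min}/\gamma\}$. Since $\lambda_{\min}\le1/T\le\delta$, we have $\beta^{r-1}\le\|\theta_B\|_q+O(\delta)$. We may therefore assume that $\|v\|_q>\beta^{r-1}$.

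Define $\tau_a^*:=\beta(v_a/\|v\|_q)^{q-1}$. Then $\tau_a^*\le v_a^{q-1}\le1$, $\|\tau^*\|_r=\beta$, and $\langle\tau^*,v\rangle=\beta\|v\|_q$. Round each $\tau_a^*$ down to $\tau_a\in\Lambda\cup\{0\}$. Since $\tau_a\ge(1-\gamma)\tau_a^*-\lambda_{\min}$,

$$\langle\tau,v\rangle\ge(1-2\gamma)\beta\|v\|_q.\tag{7}$$

On $\mathcal C$, erase the labels of $B$ and then assign the labels $\tau$ to $A$. This operation is either the identity or an admissible rule of scale at most $\beta$. By Lemma 11, its expected change in potential given $\mathcal C$ is at most $O(\beta\delta)$.

We now bound this change from below. In each level set, delete the members of $B$ in order of increasing label. When $s$ is deleted, all vertices with larger labels are still present, so the loss is at most $m_s^+$. Next, insert the members of $A$ in the fixed order of $V$. Inserting $a$ gains at least $u_a$. Integrating over the levels, the change in potential is at least

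$$\sum_{a\in A}\tau_au_a-\sum_{s\in B}\lambda_sm_s^+-\frac{\beta^r}r+\frac{\|\lambda_B\|_r^r}r.$$

Take expectations given $\mathcal C$, and use (6), (7) and $|B|\le kp$:

$$(1-2\gamma)\beta\|v\|_q\le\Big(\kappa_0-\frac1r\Big)\|\lambda_B\|_r^r+\frac{\beta^r}r+O(\beta\delta)\le\kappa_0\beta^r+O(\beta\delta).$$

Dividing by $(1-2\gamma)\beta$ proves the lemma. ∎

**Lemma 14.** $\mathbb E[f(I)-f(S)]\le(\kappa\rho+\gamma)\,\mathbb E\theta(S)+O(Q^2\Delta)$.

*Proof.*

**Views.** Link distinct $a,a'\in I$ when $N[a]\cap N[a']\cap S\ne\varnothing$. Each vertex has at most $k^2$ links. For a nonempty $A\subseteq I$ with $|A|\le p$ and for $R\le pL$, let $W_R(A)$ be the set of vertices within $R$ links of $A$. Then $|W_R(A)|\le w$.

The *view* $\mathcal V_R(A)$ consists of $W_R(A)$ and the labels on $N[W_R(A)]$. Breadth-first search finds $W_R(A)$ by reading only these labels. Consequently, the values of the view partition the probability space into at most $Q$ cells, and the partition becomes finer as $R$ grows.

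Call $A$ *connected* if it has at most $p$ elements and is connected by links. This property is determined by $\mathcal V_0(A)$.

**Choosing a Radius.** Let $d_a:=\theta(S\cap N[a])$, which is determined by $\mathcal V_0(a)$. Claw-freeness gives $\sum_{a\in I}d_a\le k\theta(S)$. Define

$$X_a:=\min\{\mathbb E[u_a\mid\mathcal V_{pL}(a)],\ 2d_a\},\qquad Y_{a,R}:=\mathbb E[X_a\mid\mathcal V_R(a)].$$

Applying Lemma 13 with $A=\{a\}$ and summing over the cells gives

$$\mathbb EX_a\ge\mathbb Eu_a-O(Q\Delta).\tag{8}$$

Given $\mathcal V_0(a)$, the increments of the martingale $(Y_{a,R})_R$ are orthogonal. With the convention $0/0=0$,

$$\sum_{i=0}^{L-1}\sum_{a\in I}\mathbb E\frac{(Y_{a,(i+1)p}-Y_{a,ip})^2}{d_a}\le\sum_{a\in I}\mathbb E\frac{X_a^2}{d_a}\le4k\,\mathbb E\theta(S).$$

By averaging and Cauchy–Schwarz, some $R=ip$ with $i<L$ satisfies

$$\sum_{a\in I}\mathbb E|Y_{a,R+p}-Y_{a,R}|\le\frac{2k}{\sqrt L}\,\mathbb E\theta(S)\le\frac\gamma\Gamma\,\mathbb E\theta(S).\tag{9}$$

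**Comparing Views.** For $a\in A$, let $v_a^A:=\mathbb E[X_a\mid\mathcal V_R(A)]$. Consider a cell $\mathcal C$ of $\mathcal V_R(A)$ on which $A$ is connected. On this cell,

$$W_R(a)\subseteq W_R(A)\subseteq W_{R+p}(a).$$

Therefore $Y_{a,R}$ is constant on $\mathcal C$. Also, $\mathcal C$ is a union of cells of $\mathcal V_{R+p}(a)$, and hence of cells of $\mathcal V_{pL}(a)$. It follows that, on $\mathcal C$,

$$v_a^A\le\mathbb E[u_a\mid\mathcal C],\qquad|v_a^A-Y_{a,R}|\le\mathbb E\big[\,|Y_{a,R+p}-Y_{a,R}|\ \big|\ \mathcal C\big].\tag{10}$$

By the first inequality and Lemma 13, $\|v^A\|_q\le\kappa\|\theta_{S\cap N[A]}\|_q+\delta_A$ on $\mathcal C$, where $0\le\delta_A=O(\Delta/\Pr\mathcal C)$. Set $\delta_A:=0$ when $A$ is not connected. There are at most $Q$ sets $A$, each with at most $Q$ cells, so $\mathbb E\sum_A\delta_A=O(Q^2\Delta)$.

**Applying the Locality Bound.** Define

$$b_a:=\Big(\min_{A\ni a\text{ connected}}v_a^A-\sum_{A\ni a}\delta_A\Big)_+.$$

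Every nonnegative vector $v$ and every $\delta\ge0$ satisfy $\|(v-\delta\mathbf 1)_+\|_q\le(\|v\|_q-\delta)_+$. Hence $\|b_A\|_q\le\kappa\|\theta_{S\cap N[A]}\|_q$ for every connected $A$. Summing $q$-th powers extends this to all $A$ with $|A|\le p$, because distinct components have disjoint neighborhoods in $S$.

Form a bipartite graph on disjoint copies of $I$ and $S$, joining $a$ to $s$ when $s\in N[a]$. It has maximum degree at most $k$. Definition 2, applied to $b/\kappa$ and $\theta$, gives $b(I)\le\kappa\rho\,\theta(S)$.

Each $a$ lies in at most $\Gamma$ connected sets. Thus (9) and the second inequality in (10) give

$$\mathbb Eb(I)\ge\sum_{a\in I}\mathbb EX_a-\gamma\,\mathbb E\theta(S)-O(Q^2\Delta).$$

Combining the two bounds on $b(I)$ with (8) and (1) proves the lemma. ∎

*Proof of Theorem 7.* For large $n$, Lemma 12 implies $Z=O(\mathbb E[f(I)+f(S)]+Q^6/T)$. Since $Q^2\Delta=Z/Q+Q^7/T$ and $Q\ge n$, Lemmas 12 and 14 give, again for large $n$,

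$$(1-\gamma)\,\mathbb Ef(I)\le\big(1+\gamma+\kappa(\kappa\rho+\gamma)\big)\,\mathbb Ef(S)+O(Q^7/T).$$

Here $T\,\mathbb Ef(I)=\sum_tf_t(I)$, and the learner's expected reward is at least $(1-\gamma)T\,\mathbb Ef(S)$. As $\gamma\to0$ we have $\kappa\to1$. Hence a small enough $\gamma$ gives the factor $\frac1{\rho+1}-\epsilon$ with regret $O(Q^7)$. Each iteration takes time polynomial in $Q$ and $T$. ∎

*Proof of Corollary 8.* Let $k\ge3$. Thiery and Ward (2023, Theorem 1.1 and Table 1) analyze any independent set of a $(k+1)$-claw-free graph whose sum of squared weights cannot be increased by inserting at most $p=2k^2(k-1)+k$ vertices and deleting their neighbors. They show that its weight is within ratio $\frac{k+1}2-0.214$ of the optimum. A bipartite graph of maximum degree at most $k$ is $(k+1)$-claw-free, so this ratio is a $(k,p,2)$-locality bound. Theorem 7 gives the factor $\frac2{k+2.572}-\epsilon$, which exceeds $\frac2{k+2.58}$ for small $\epsilon$.

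Now let $k=2$ and $r=p\ge2$. Under the hypothesis of Definition 2, Hölder's inequality gives

$$b(A)\le p^{1/p}\,\theta(Y\cap N[A])\qquad\text{whenever }|A|\le p.$$

Each component of the bipartite graph is a path or a cycle. If it has at most $p$ vertices in $X$, apply this inequality to all of them at once. Otherwise, order those vertices cyclically along the component, and sum the inequality over all windows of $p$ consecutive vertices. Each vertex of $X$ lies in $p$ windows, and each vertex of $Y$ is adjacent to at most $p+1$ windows.

Hence $\rho=p^{1/p}(1+1/p)$ is a $(2,p,p)$-locality bound. It tends to $1$ as $p$ grows, so Theorem 7 gives the factor $\frac12-\epsilon$. ∎
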